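# Monotonicity and uniqueness theorems for every generalized Riemann derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a continuous function whose first-order generalized Riemann derivative is finite and nonnegative everywhere is nondecreasing, whatever the nodes and coefficients. In every order we prove the corresponding convexity theorem and fundamental theorem of calculus. We also determine exactly which generalized Riemann derivatives satisfy Schwarz's uniqueness theorem. As a special case, an $(n-2)$ times differentiable function whose $n$th symmetric Riemann derivative vanishes everywhere is a polynomial, which settles the Butzer–Kozakiewicz problem.

## 1. Introduction

A *generalized Riemann difference of order $n\ge1$* is a finite sum
$$\Delta f(x,h)=\sum_i A_if(x+a_ih),\qquad \sum_iA_ia_i^j=n!\,\delta_{jn}\quad(0\le j\le n),$$
with real coefficients $A_i$ and distinct real nodes $a_i$. Let $Df(x)$, $\overline Df(x)$ and $\underline Df(x)$ be the limit, upper limit and lower limit of $\Delta f(x,h)/h^n$ as $h\to0$. As in [2], the limits are two-sided. The *symmetric Riemann derivative* comes from
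$$\Delta f(x,h)=\sum_{k=0}^n(-1)^k\binom nk f\big(x+(\tfrac n2-k)h\big).$$

Throughout, $f$ is a real function on an open interval $I$, and $f^{(n)}$ is its distributional derivative. We study two questions. Does $Df\ge0$ imply $f^{(n)}\ge0$? Does $Df=0$ imply that $f$ is a polynomial?

### Previous results

For the symmetric derivatives of orders one and two, the answers are classical theorems of Khintchine, Schwarz and de la Vallée Poussin; see [10, 12]. Verblunsky [11] and Saks [9] treated orders three and four.

Butzer and Kozakiewicz [3] treated all orders under additional integral control of the difference quotients. The problem associated with their paper asks whether the existence of $f^{(n-2)}$ and the pointwise vanishing of the $n$th symmetric Riemann derivative force $f$ to be a polynomial. To my knowledge it has remained open for $n\ge5$.

For generalized derivatives, Humke and Laczkovich [6, 7] and Mitra and Mukhopadhyay [8] proved monotonicity and convexity theorems under restrictions on the difference or additional hypotheses on the function. I know of no earlier theorem covering all differences, even for the statement that a continuous function with zero first-order derivative is constant. This account of the older literature is from memory, and no proof below depends on it.

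Comparison with ordinary or Peano derivatives does not answer the questions. Ash's equivalence theorem [1] holds only almost everywhere. Equivalence at a point, known as the Marcinkiewicz–Zygmund property, often fails. It has recently been characterized for geometric nodes by Fejzić [4] and for three-term differences by Fejzić and Freiling [5].

### New results

Call a continuous function $G$ *Zygmund smooth* if, at every $x$,
$$\delta G(x,t):=G(x+t)+G(x-t)-2G(x)=o(t).$$
Call $f$ *admissible* if $n=1$ and $f$ is continuous, or if $n\ge2$, $f\in C^{n-2}$ and $f^{(n-2)}$ is Zygmund smooth. For $n\ge2$, every $(n-1)$ times differentiable function is admissible.

**Theorem A.** *Let $\Delta$ be any generalized Riemann difference of order $n$. Let $f$ be admissible and $g\in L^1_{\rm loc}(I)$. Suppose that $\Delta f(x,h)=O(|h|^n)$ at each $x$ outside a countable set, and that $\overline Df\ge g$ almost everywhere. Then $f^{(n)}\ge g$ as distributions.*

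No uniformity in $x$ is assumed. Taking $g=0$ gives monotonicity for $n=1$ and convexity of $f^{(n-2)}$ for $n\ge2$. Applying the theorem to $\pm f$ gives a fundamental theorem of calculus: if $Df$ is everywhere finite and locally integrable, then $f^{(n)}=Df$.

For merely continuous functions there can be nonpolynomial solutions of $Df=0$. The next theorem identifies the only obstruction. Put
$$\kappa_j=\sum_{a_i>0}A_ia_i^j .$$

**Theorem B.** *Let $\Delta$ be any generalized Riemann difference of order $n$.*

1. *If $f$ is continuous and $Df=0$ everywhere, then the isolated points of $\operatorname{supp}f^{(n)}$ are dense in $\operatorname{supp}f^{(n)}$.*
2. *Fix $0\le k<n$. Every continuous, $k$ times differentiable $f$ with $Df=0$ everywhere is a polynomial of degree less than $n$ if and only if $\kappa_j\neq0$ for all $k<j<n$.*

For the symmetric Riemann derivative, a separate argument removes the finiteness assumption.

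**Theorem C.** *Let $D$ be the symmetric Riemann derivative of order $n\ge3$. If $f$ is $n-2$ times differentiable and $\underline Df\ge0$ everywhere, then $f^{(n-2)}$ is convex.*

Either of Theorems B and C solves the Butzer–Kozakiewicz problem.

Finiteness cannot be removed from Theorem A. Let $V$ be the Cantor function and $s=\log2/\log3$. On the Cantor set, $V(x+h)-V(x-h)\asymp h^s$ for $0<h\le1$. Consider the first-order difference
$$\Delta f(x,h)=\frac{f(x+Rh)-f(x-Rh)}R-\frac{f(x+h)-f(x-h)}2 .$$
For large $R$, the nonincreasing function $f=-V$ has $Df=+\infty$ on the Cantor set and $Df=0$ elsewhere.

### Method

The starting point is the idea of Ash, Catoiu and Chin [2]. The consequences of a Riemann condition at one point form the ideal generated by the difference in the group algebra of dilations. The order of the difference is carried by its component of the same parity as $n$.

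We use that ideal with smooth coefficients, and at many centres simultaneously. Where the exceptional set contains enough separated centres, Cramer's rule combines their ideals to control every even test function (Lemma 2). Where it does not, we divide by the generator of a single ideal, leaving a remainder that is either small or supported off the exceptional set (Lemma 3). The reduction by Baire category is classical.

## 2. The ideal at one centre and at many centres

For $b>0$ put $c(b)=\frac1{n!}\sum_{|a_i|=b}A_ia_i^n$. Let $b_1<\dots<b_p$ be the values with $c(b)\ne0$, and write $c_i=c(b_i)$. Then $\sum c_i=1$. Constants may always depend on $\Delta$.

We work under the uniform hypothesis
$$f\in C_c(\mathbb R),\qquad |\Delta f(x,h)|\le M|h|^n\quad(x\in F,\ h\in\mathbb R),\tag{U}$$
and write $\mu=f^{(n)}$.

**Lemma 1.** *Let $f$ be continuous on $I$, with $\Delta f(x,h)=O(|h|^n)$ outside a countable set. Let $E\subset I$ be nonempty, relatively closed and without isolated points. Then there is an open interval $J\Subset I$ meeting $E$ such that, after multiplying $f$ by a smooth cutoff equal to $1$ near $\bar J$, (U) holds with $F=E\cap\bar J$.*

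*Proof.* Take an open interval $J_0\Subset I$ meeting $E$, and cut off $f$ outside a neighbourhood of $\bar J_0$. Now $f$ is bounded. Hence the closed sets
$$\{x:|\Delta f(x,h)|\le M|h|^n\text{ for all }h\},\qquad M\in\mathbb N,$$
cover $E\cap J_0$ up to a countable set. Apply Baire's theorem. ∎

Assume (U) for the rest of this section. For an even Schwartz function $\theta$, put
$$T_x\theta(y)=\sum_{i=1}^p\frac{c_i}{b_i}\,\theta\Big(\frac{y-x}{b_i}\Big).$$
These functions play the role of the ideal at $x$. A change of variables gives
$$\langle\mu,T_x\theta\rangle=\frac{(-1)^n}{n!}\int\Delta f(x,h)\,\theta^{(n)}(h)\,dh .$$
A zero node contributes nothing, because $\int\theta^{(n)}=0$. Therefore
$$|\langle\mu,T_x\theta\rangle|\le M\int|h|^n|\theta^{(n)}(h)|\,dh\qquad(x\in F).\tag{1}$$

Define the rescaled distribution $\mu_{x,r}$ by
$$\langle\mu_{x,r},\phi\rangle=\langle\mu,r^{-1}\phi((\cdot-x)/r)\rangle .$$
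It is the $n$th derivative of $t\mapsto r^{-n}f(x+rt)$. That function satisfies (U) with the set $(F-x)/r$ and the same $M$. We also have the trivial bound
$$|\langle\mu_{x,r},\phi\rangle|\le r^{-n}\|f\|_\infty\|\phi^{(n)}\|_1.\tag{2}$$

**Lemma 2.** *There is an integer $q=q(\Delta)$ with the following property. Let $R\ge1$, and let $\mathcal B$ be a bounded set of even Schwartz functions. Suppose $x\in F$ and $(F-x)/r$ contains $q$ points of $[-R,R]$ at mutual distances at least $1/R$. Then*
$$|\langle\mu_{x,r},\phi\rangle|\le C(R,\mathcal B)\,M\qquad(\phi\in\mathcal B).$$

*Proof.* Put $N=p(2p-1)$, $k=N+n+2$ and $q=k+1$, so that $q\ge2p$. By rescaling, assume $x=0$ and $r=1$. Let $x_1,\dots,x_q\in F$ be the given points.

Write $\hat\phi(\xi)=\int\phi(t)e^{-\mathrm it\xi}dt$ and $\mathcal L(\hat\phi)=\langle\mu,\phi\rangle$. Since $\mu$ has compact support, $\mathcal L$ is integration against a continuous function.

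Let $u$ be smooth, even and supported in $[-X,X]$, where $X\ge1$. Apply (1) with $\hat\theta=u$, bounding $(1+h^2)h^n\theta^{(n)}(h)$ by Fourier inversion. This gives
$$\Big|\mathcal L\Big(e^{-\mathrm iy\xi}\sum_ic_iu(b_i\xi)\Big)\Big|\le CMX^{n+1}\|u\|_{C^{n+2}}\qquad(y\in F).\tag{3}$$

*Step 1: small nonzero frequencies.* Let $Z(\eta)$ be the $2p\times2p$ matrix with entries $e^{\mp\mathrm ix_j\eta/b_i}$. Its rows are indexed by $(i,\pm)$ and its columns by $j\le2p$.

Expand the exponentials and use the Cauchy–Binet formula. It shows that $\eta^{-N}\det Z(\eta)$ is entire. Its value at $0$ is a nonzero constant times the product of the Vandermonde determinants of the numbers $\pm1/b_i$ and of $x_1,\dots,x_{2p}$.

The permitted tuples $(x_j)$ form a compact set. By Cramer's rule there is therefore $\eta_0=\eta_0(R)>0$ such that $\eta^NZ(\eta)^{-1}$ is holomorphic and uniformly bounded for $|\eta|<2\eta_0$. Put $\xi_0=\eta_0/b_1$.

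Let $u\in C_c^\infty(\{0<|\xi|<\xi_0\})$, not necessarily even. Define even functions $u_1,\dots,u_{2p}$, supported in $\{0<|\eta|<\eta_0\}$, by solving
$$\sum_{j=1}^{2p}e^{\mp\mathrm ix_j\eta/b_i}u_j(\eta)=\frac{\delta_{i1}}{c_1}\,u(\pm\eta/b_1)\qquad(0<\eta<\eta_0).$$
Substituting $\eta=b_i|\xi|$ and summing over $i$ with weights $c_i$, we get
$$u(\xi)=\sum_{j=1}^{2p}e^{-\mathrm ix_j\xi}\sum_ic_iu_j(b_i\xi).$$
Taylor's theorem gives $|u^{(m)}(\xi)|\le\|u\|_{C^k}|\xi|^{k-m}$ for $m\le k$. This compensates for the pole of $Z^{-1}$, so $\|u_j\|_{C^{n+2}}\le C\|u\|_{C^k}$. By (3),
$$|\mathcal L(u)|\le CM\|u\|_{C^k}.\tag{4}$$

*Step 2: frequency zero.* We extend (4) to all $u\in C_c^\infty(-\xi_0,\xi_0)$. If $u^{(m)}(0)=0$ for all $m\le k$, then $u$ is a $C^k$ limit of functions covered by Step 1, so (4) holds.

For general $u$, solve the Vandermonde system
$$\sum_{j=1}^qd_j(-\mathrm ix_j)^m=u^{(m)}(0)\qquad(0\le m\le k).$$
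Its solution satisfies $|d_j|\le C\|u\|_{C^k}$. Fix an even $\sigma\in C_c^\infty(-\eta_0,\eta_0)$ equal to $1$ near $0$. Since $\sum c_i=1$, the function
$$\sum_jd_je^{-\mathrm ix_j\xi}\sum_ic_i\sigma(b_i\xi)$$
has the same derivatives as $u$ at $0$ up to order $k$. It is supported in $(-\xi_0,\xi_0)$ and is controlled by (3). Subtracting it from $u$ proves (4).

*Step 3: large frequencies.* Let $u$ be smooth, even and supported in $[-X,X]$, with $X\ge2$. Put
$$Bu(\xi)=-\sum_{i\ge2}\frac{c_i}{c_1}u(b_i\xi/b_1).$$
Since $0\in F$, (3) gives $|\mathcal L(u-Bu)|\le CMX^{n+1}\|u\|_{C^k}$.

If $p=1$, then $B=0$. Otherwise $B$ shrinks the radius of the support by the factor $b_1/b_2<1$ and multiplies the $C^k$ norm by at most a constant. After $O(\log X)$ applications of $B$, Step 2 applies. Telescoping gives
$$|\mathcal L(u)|\le CMX^{C}\|u\|_{C^k}.$$

Finally, decompose $\hat\phi$ by an even dyadic partition of unity. The $C^k$ norm of the piece at frequency $2^m$ decays faster than any power of $2^{-m}$, uniformly for $\phi\in\mathcal B$. Summing over $m$ proves the lemma. ∎

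## 3. Division with remainder

Fix a centre $x\in F$. For a distribution $\nu$ and $\psi\in C_c^\infty(\mathbb R)$, write
$$\nu[\psi]=\langle\nu,\psi(\log|\cdot-x|)\rangle .$$
Put
$$\beta_i=\log b_i,\qquad S\zeta(\tau)=\sum_i\frac{c_i}{b_i}\zeta(\tau-\beta_i).$$
Under (U), taking $\theta(h)=\zeta(\log|h|)$ in (1) gives
$$|\mu[S\zeta]|\le CM\sum_{m\le n}\int|\zeta^{(m)}(\tau)|e^\tau d\tau .\tag{5}$$
Fix an integer $\ell\ge\beta_p-\beta_1+1$.

**Lemma 3.**

(a) *For each $L$ there are $L'$ and $C$ with the following property. If $W\subset(-L,L)$ is an open interval of length $\ell$ and $\psi\in C_c^\infty(-L,L)$, then*
$$\psi=S\zeta+\rho,\qquad \zeta\in C_c^\infty(-L',L'),\quad\rho\in C_c^\infty(W),$$
*with $\|\zeta\|_{C^n}+\|\rho\|_{C^n}\le C\|\psi\|_{C^n}$.*

(b) *For $s\in\mathbb R$, put $S_s\zeta=e^{-s\tau}S(e^{s\tau}\zeta)$. For each $\chi\in C_c^\infty$ and $\varepsilon>0$, there is $\zeta\in C_c^\infty$ with $\|\chi-S_s\zeta\|_{C^n}<\varepsilon$.*

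*Proof.* (a) The case $p=1$ is trivial. Otherwise let $d_0=\min_i(\beta_{i+1}-\beta_i)$. Modulo the range of $S$, any test function equals a fixed linear combination of its left translates by $\beta_p-\beta_i$, $i<p$. It also equals a fixed combination of its right translates by $\beta_i-\beta_1$, $i>1$. All these shifts lie in $[d_0,\ell-1]$.

Write $W=(w,w+\ell)$. Use a translate of a fixed partition of unity to split $\psi$ into pieces supported in
$$(-\infty,w+\tfrac12),\qquad W,\qquad(w+\ell-\tfrac12,\infty).$$
Replace the first piece by its right translates and the third by its left translates. If $\psi$ was supported in $(w-d,w+\ell+d)$, the new function has the same property with $\max(d-d_0,0)$ in place of $d$. A bounded number of repetitions proves (a).

(b) The Fourier multiplier of $S_s$ is
$$m(\xi)=\sum_i(c_i/b_i)e^{-(s+\mathrm i\xi)\beta_i}.$$
It is entire and not identically zero, so its real zeros are discrete. Choose $\sigma\in C_c^\infty$, supported away from these zeros, such that $\int(1+|\xi|)^n|(1-\sigma)\hat\chi|\,d\xi$ is small. The Schwartz function with Fourier transform $\sigma\hat\chi/m$ gives the required approximation. Truncate it smoothly. ∎

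We need two classical facts.

**(F1)** A continuous $H$ with $\limsup_{t\to0}\delta H(x,t)/t^2\ge0$ at every point of an interval is convex there. This is Schwarz's criterion [12, Chapter I].

**(F2)** If $f$ is continuous and $f^{(n)}$ is a Radon measure whose absolutely continuous part has density $u$, then $Df=u$ almost everywhere.

To see (F2), note that for almost every $x$ the measure $f^{(n)}-u(x)\,dy$ has variation $o(t)$ on $[x-t,x+t]$. Integrating $n$ times shows that $f(x+t)$ equals a polynomial of degree less than $n$, plus $u(x)t^n/n!+o(|t|^n)$.

## 4. Proof of Theorem A

Let $E$ be the set of points having no neighbourhood on which $f^{(n)}\ge g$. Suppose $E\ne\emptyset$.

By admissibility, $f^{(n)}-g$ has a Zygmund smooth second primitive, which is locally convex off $E$. A Zygmund smooth function that is convex on each side of a point has equal, finite one-sided derivatives there, so it is convex across the point. Thus $E$ has no isolated points.

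Apply Lemma 1, and set $g=0$ outside $J$. Choose an open interval $J'\Subset J$ meeting $E$, and an integer $j_0$ with $e^{j_0+1}<\operatorname{dist}(J',\partial J)$. Put
$$\lambda=(1+|g|)\,dy,\qquad \nu=\mu+\lambda .$$
Then $\nu\ge0$ on $J\setminus E$. We shall show that $\nu+C_*\lambda\ge0$ on $J'$ for some constant $C_*$.

Fix $x\in E\cap J'$ and $r>0$. The constants and parameters chosen in §§4.1–4.3 are independent of $x$ and $r$.

### 4.1. Scales and weights

Choose $0\le\chi\in C_c^\infty(-1,1)$ whose integer translates $\chi_j=\chi(\cdot-j)$ sum to $1$. Put
$$\Omega_j=\{y:e^{j-1}\le|y-x|\le e^{j+1}\},\qquad \Lambda_j=\lambda(\Omega_j)\ge e^j .$$
An integer $j\le j_0$ is *good* if $\Omega_j\cap E=\emptyset$, and *bad* otherwise. Put $P_j=\nu[\chi_j]\ge0$ for good $j$, and $P_j=0$ for all other integers.

If $H$ is continuous and $\varphi\in C_c^\infty(0,\infty)$, then
$$\langle H'',\varphi(|\cdot-x|)\rangle=\int_0^\infty\delta H(x,t)\,\varphi''(t)\,dt .\tag{6}$$
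A second primitive $H$ of $\nu$ satisfies $\delta H(x,t)=o(t)$. Hence
$$P_j\to0\qquad(j\to-\infty).\tag{7}$$

For $\gamma\in(0,1)$, to be chosen below, define
$$\Phi(t)=(1+t^\gamma)^{-2/\gamma},\qquad\Psi(\tau)=\Phi(e^\tau/r),\qquad s(\tau)=(\log\Psi)'(\tau).$$
Direct differentiation gives $-2\le s\le0$ and $|s^{(m)}|\le C_m\gamma$ for $m\ge1$. Consequently, uniformly in $\gamma$ and $r$,
$$\Psi(\tau')\le e^{2|\tau-\tau'|}\Psi(\tau),\qquad|\Psi^{(m)}|\le C_m\Psi .\tag{8}$$

Put $L_0=3q(\ell+1)$. Suppose that $k+L_0\le j_0$ and that $[k,k+L_0]$ contains fewer than $3q$ bad integers. Then it contains $\ell+1$ consecutive good integers $w,\dots,w+\ell$. The corresponding $\chi_j$ sum to $1$ on $W=(w,w+\ell)$. By positivity, every $\rho\in C_c^\infty(W)$ satisfies
$$|\mu[\rho]|\le\|\rho\|_\infty\sum_{j=w}^{w+\ell}(P_j+\Lambda_j).$$
Combine this with Lemma 3(a), translated by $k$, and with (5) and (8). For every test function $\psi$ we obtain
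$$|\mu[\chi_k\Psi\psi]|\le C_0\|\psi\|_{C^n}\sum_{j=k}^{k+L_0}\Psi(j)(P_j+\Lambda_j).\tag{9}$$
The constant $C_0$ does not depend on $\gamma$.

### 4.2. Choice of parameters

Put $C_1=2C_0(L_0+1)$, and choose $\varepsilon>0$ with
$$3qC_1\varepsilon\le e^{-2}.\tag{10}$$

By Lemma 3(b), continuity in $s$ and compactness, there is a finite family $\mathcal Z\subset C_c^\infty$ such that each $s\in[-2,0]$ has some $\zeta\in\mathcal Z$ with $\|\chi-S_s\zeta\|_{C^n}<\varepsilon$.

Choose an integer $L>L_0$ such that $\chi$ and all the functions $\zeta(\cdot-\beta_i)$, $\zeta\in\mathcal Z$, are supported in $[-L+L_0,L-L_0]$.

For each integer $j$, take the $\zeta$ corresponding to $s(j)$, and put $\zeta_j=\zeta(\cdot-j)$. Define $\rho_j$ by
$$\chi_j\Psi=S(\zeta_j\Psi)+\rho_j\Psi .\tag{11}$$
Explicitly,
$$\rho_j(\tau)=\chi_j(\tau)-\sum_i\frac{c_i}{b_i}\exp\Big(-\int_{\tau-\beta_i}^\tau s\Big)\zeta_j(\tau-\beta_i).$$
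On $[j-L,j+L]$, the exponential differs from $e^{-s(j)\beta_i}$ by $O_L(\gamma)$ in $C^n$. We may therefore fix $\gamma$ so small that, for all $j$ and $r$,
$$\|\rho_j\|_{C^n}\le2\varepsilon,\qquad\operatorname{supp}\rho_j\subset[j-L+L_0,\ j+L-L_0].$$

### 4.3. Summing over scales

Call $j$ *sparse* if it is bad, $j+2L\le j_0$, and $[j-2L,j+2L]$ contains fewer than $3q$ bad integers. We bound $\nu[\chi_j\Psi]$ from below in three cases.

*If $j$ is good,* positivity and (8) give
$$\nu[\chi_j\Psi]\ge e^{-2}\Psi(j)P_j .\tag{12}$$

*If $j$ is sparse,* use (11). By (5) and (8), $|\mu[S(\zeta_j\Psi)]|\le C\Psi(j)e^j$. Also $\rho_j=\sum_{|k-j|\le L-L_0}\chi_k\rho_j$, and (9) applies to each such $k$. Since $\nu-\mu\ge0$,
$$\nu[\chi_j\Psi]\ge-C_1\varepsilon\sum_{|k-j|\le L}\Psi(k)P_k-C\sum_{|k-j|\le L}\Psi(k)\Lambda_k .\tag{13}$$

*If $j$ is neither good nor sparse,* write
$$\mu[\chi_j\Psi]=e^j\Psi(j)\langle\mu_{x,e^j},\phi\rangle,\qquad \phi(t)=\chi(\log|t|)\frac{\Psi(j+\log|t|)}{\Psi(j)} .$$
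By (8), these $\phi$ form a bounded set of even test functions. If $j>j_0-2L$, apply (2). Otherwise $[j-2L,j+2L]$ contains at least $3q$ bad integers. Take every third one, and choose a point of $E$ in each corresponding $\Omega_k$. These points satisfy the hypothesis of Lemma 2 at scale $e^j$, with $R=e^{2L+1}$. In both situations,
$$\nu[\chi_j\Psi]\ge-C\Psi(j)\Lambda_j .\tag{14}$$

Any integer $k$ is within distance $L$ of fewer than $3q$ sparse integers, since these all lie within $2L$ of any one of them. Sum (12)–(14) over $|j|\le m$. By (10), the positive terms absorb all negative terms containing $P_k$ with $|k|\le m$. Since $\Psi\le1$,
$$\nu\Big[\Psi\sum_{|j|\le m}\chi_j\Big]\ge-C\sum_k\Psi(k)\Lambda_k-\sum_{m<|k|\le m+L}P_k .$$
The last sum tends to $0$, by (7) and because $P_k=0$ for $k>j_0$. By (8),
$$\sum_k\Psi(k)\Lambda_k\le C\int\Phi(|y-x|/r)\,d\lambda(y)<\infty .$$
Thus there is $C_*>0$, independent of $x$ and $r$, such that
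$$\liminf_{m\to\infty}\ (\nu+C_*\lambda)\Big[\Psi\sum_{|j|\le m}\chi_j\Big]\ge0.\tag{15}$$

### 4.4. Conclusion

Let $H$ be a continuous second primitive of $\nu+C_*\lambda$. Then $\delta H(x,t)$ is $o(t)$ at $0$ and $O(t^2)$ at infinity. The function $\Phi''$ is positive, is $O(t^{\gamma-2})$ at $0$, and is $O(t^{-4})$ at infinity.

Apply (6) to (15). The cutoff region $t\asymp e^{-m}$ contributes $o(1)$, and the region $t\asymp e^m$ contributes $O(e^{-m})$. Hence
$$\int_0^\infty\delta H(x,rt)\,\Phi''(t)\,dt\ge0\qquad(r>0).\tag{16}$$

Suppose $\delta H(x,t)\le-at^2$ for $0<t<t_0$, where $a>0$. Then the integral in (16), divided by $r^2$, is at most
$$-a\int_0^{t_0/r}t^2\Phi''(t)\,dt+C\int_{t_0/r}^\infty t^2\Phi''(t)\,dt .$$
This is negative for small $r$, a contradiction.

So $\limsup_{t\to0}\delta H(x,t)/t^2\ge0$ on $E\cap J'$. The same holds on $J'\setminus E$, where $H$ is locally convex. By (F1), $H$ is convex on $J'$.

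It follows that, on $J'$, the distribution $\mu=H''-(1+C_*)\lambda$ is a Radon measure with nonnegative singular part. By (F2), the density of its absolutely continuous part is at least $g$. Therefore $\mu\ge g$ on $J'$, contradicting $E\cap J'\ne\emptyset$. ∎

## 5. Proof of Theorem B

### Part 1

Suppose the assertion fails. After shrinking $I$, the set $E=\operatorname{supp}f^{(n)}$ is nonempty and has no isolated points. Apply Lemma 1 and choose an open interval $J'\Subset J$ meeting $E$. Then $\mu=0$ on $J\setminus E$.

Put $Q=e^\ell$. Below, a *bounded family* means a set of functions supported in $[-1,1]$ and bounded in every $C^m$ norm.

**Step 1: an empty annulus.** *Let $x\in E\cap J'$, and let $0<r\le R$ with $3QR<\operatorname{dist}(J',\partial J)$. If $\{y:R\le|y-x|\le3QR\}$ misses $E$, then every smooth $\phi$ supported in $[-1,1]$ satisfies*
$$|\langle\mu_{x,r},\phi\rangle|\le C(R/r)^{n+1}\|\phi\|_{C^n}.\tag{17}$$

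Let $Y=E\cap[x-R,x+R]$, with least point $a$ and greatest point $b$. Put $d=b-a$. Since $x$ is not isolated, $0<d\le2R$. The interval $(a-Qd,b+Qd)$ contains no other points of $E$. Let $\mu_Y$ be the part of $\mu$ supported on $Y$. It suffices to prove
$$|\langle\mu_Y,\varphi\rangle|\le Cd\sum_{m\le n}d^m\|\varphi^{(m)}\|_\infty .$$

By rescaling, assume $a=0$ and $b=1$. Near $[0,1]$, use fixed cutoffs to write $\varphi=\varphi_0+\varphi_1$, with supports in $(1/4,2)$ and $(-1,3/4)$ respectively.

Since $\mu$ vanishes on $(-2,0)$, we have $\langle\mu_Y,\varphi_0\rangle=\mu[\psi]$, where the centre is $0$ and $\psi(\tau)=\varphi_0(e^\tau)$. Apply Lemma 3(a) with $W=(0,\ell)$. The remainder contributes zero, because $\mu$ vanishes where $1<|y|<Q$. By (5), $|\mu[\psi]|\le C\|\varphi\|_{C^n}$. The same argument with centre $1$ handles $\varphi_1$. This proves (17).

**Step 2: even test functions.** *For each bounded family of even functions, $\langle\mu_{x,r},\phi\rangle$ is bounded uniformly in $\phi$, in $x\in E\cap J'$ and in $r>0$.*

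By (2), we need only consider small $r$. Put $R_m=(6Q)^mr$ for $0\le m<q$. If one of the annuli $\{R_m\le|y-x|\le3QR_m\}$ misses $E$, apply (17). Otherwise choose a point of $E$ in each annulus and apply Lemma 2.

**Step 3: endpoints of gaps.** *Let $(a,b)$ be a component of $J\setminus E$ with $a,b\in J'$. For each bounded family, $\langle\mu_{a,r},\phi\rangle$ and $\langle\mu_{b,r},\phi\rangle$ are bounded uniformly in $\phi$ and $r>0$. The bound may depend on the gap.*

By symmetry and (2), it is enough to treat $a$ and small $r$. If $\{r\le|y-a|\le3Qr\}$ misses $E$, use (17). Otherwise there is $a'\in E\cap J'$ with $r\le a-a'\le3Qr$. Put
$$\varphi_0(y)=r^{-1}\phi((y-a)/r),\qquad\varphi_1(y)=\varphi_0(2a'-y),\qquad\varphi_2(y)=\varphi_1(2a-y).$$
The function $\varphi_2$ is supported in $[a+r,a+7Qr]\subset(a,b)$. Hence
$$\langle\mu,\varphi_0\rangle=\langle\mu,\varphi_0+\varphi_1\rangle-\langle\mu,\varphi_1+\varphi_2\rangle .$$
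The two test functions on the right are even about $a'$ and $a$ respectively. Step 2, at scale $7Qr$, bounds both terms.

**Step 4: the Poisson integral.** For $\operatorname{Im}z>0$, put
$$U(z)=\langle\mu,\Pi_z\rangle,\qquad \Pi_z(y)=\frac{\operatorname{Im}z}{\pi|y-z|^2}.$$
The function $U$ is harmonic. It tends to $0$ at infinity and at each point of $J\setminus E$. A dyadic partition of unity gives
$$\Pi_{x+\mathrm ir}(y)=\sum_{m\ge0}2^{-m}\,\frac1{2^mr}\,\phi_m\Big(\frac{y-x}{2^mr}\Big),\tag{18}$$
where the $\phi_m$ form a bounded family of even functions. By Step 2 there is a constant $C_2$ with
$$|U(x+\mathrm ir)|\le C_2\qquad(x\in E\cap J',\ r>0).$$

Let $(a,b)$ be a gap as in Step 3. We claim that $U$ is bounded in the half-strip above it. Only the two corners need attention.

Let $\operatorname{Re}z\ge a$, with $r=|z-a|$ small. The part of $\mu$ supported in $[b,\infty)$ contributes a bounded amount. For the part supported in $(-\infty,a]$, multiply $\Pi_z$ by a cutoff at scale $r$ that equals $1$ for $y\le a+r/4$ and $0$ for $y\ge a+r/2$. The $k$th derivative of the product is $O\big(r(r+|y-a|)^{-2-k}\big)$. So the product has an expansion like (18), centred at $a$, with a bounded family that need not be even. Step 3 gives the required bound. The corner $b$ is treated in the same way.

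Lindelöf's maximum principle for bounded harmonic functions permits finitely many exceptional boundary points. It therefore gives $|U|\le C_2$ throughout the half-strip.

Choose $a_0<b_0$ in $E\cap J'$ with a point of $E$ between them. We have shown that $|U|\le C_2$ above all of $[a_0,b_0]$. Since $U(\cdot+\mathrm ir)\to\mu$ as distributions, $\mu$ is a bounded function on $(a_0,b_0)$. By (F2), it is zero there. This contradicts $E\cap(a_0,b_0)\ne\emptyset$. ∎

### Part 2

For $1\le j<n$ we have $\sum_{a_i<0}A_ia_i^j=-\kappa_j$. Hence the function $e_j(y)=(y-x)_+^j$ satisfies
$$\Delta e_j(x,h)=\operatorname{sgn}(h)\,\kappa_jh^j.\tag{19}$$
If $\kappa_j=0$ for some $k<j<n$, then $e_j$ is a continuous, $k$ times differentiable, nonpolynomial solution of $Df=0$.

Conversely, suppose all these $\kappa_j$ are nonzero. Let $f$ be a continuous, $k$ times differentiable solution with $f^{(n)}\ne0$. By Part 1, $\operatorname{supp}f^{(n)}$ has an isolated point $x$. Near $x$,
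$$f=P+\sum_{k<j<n}d_je_j,$$
where $\deg P<n$ and some $d_j\ne0$. By (19), $\Delta f(x,h)/h^n$ is unbounded as $h\to0$, a contradiction. ∎

## 6. The symmetric Riemann derivative

Let $n\ge3$, and let $K$ be the $n$-fold convolution of $\mathbf 1_{[-1/2,1/2]}$. It is even, piecewise polynomial, of class $C^{n-2}$, and nonincreasing on $[0,\infty)$. For smooth $f$, the symmetric Riemann difference is
$$\Delta f(x,h)=h^n\int K(t)f^{(n)}(x+th)\,dt.\tag{20}$$
Approximating $y_+^{n-1}$ by smooth functions gives $\kappa_{n-1}=(n-1)!\,K(0)>0$. Parity gives $\kappa_{n-2}=0$.

Theorem B therefore solves the Butzer–Kozakiewicz problem. It also shows that $n-2$ derivatives cannot be replaced by $n-3$.

**Proof of Theorem C.** Put $G=f^{(n-2)}$. By adding $\varepsilon x^n$ to $f$ and later letting $\varepsilon\to0$, we may assume that, at each $x$, $\Delta f(x,h)>0$ for all sufficiently small $h>0$.

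Define $\omega(t)=-cK'(t)/t$, with $c>0$ chosen so that $\int\omega=1$. Since $K'(0)=0$, the function $\omega$ is a polynomial on each side of $0$, near $0$. It is even, nonnegative, compactly supported and piecewise smooth, and it is of class $C^{n-4}$ when $n\ge4$. Thus $\omega^{(n-2)}$ is a finite measure. Put
$$\mathcal M_h(x)=(-1)^nh^{2-n}\int f(x+th)\,\omega^{(n-2)}(dt).$$
This is continuous in $x$, and Taylor's formula gives $\mathcal M_h(x)\to G(x)$ as $h\downarrow0$. Where $f^{(n-3)}$ is absolutely continuous, integration by parts gives
$$\mathcal M_h(x)=\int\omega(t)G(x+th)\,dt.\tag{21}$$

For smooth $f$, (20) and (21) give
$$\partial_h\mathcal M_h(x)=-c\int K'(t)G'(x+th)\,dt=c\,h^{1-n}\Delta f(x,h).$$
By locally uniform approximation, the integrated identity
$$\mathcal M_{h_2}(x)-\mathcal M_{h_1}(x)=c\int_{h_1}^{h_2}h^{1-n}\Delta f(x,h)\,dh\tag{22}$$
holds for every continuous $f$. In particular, $\mathcal M_h(x)>G(x)$ for all small $h>0$.

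First, *$G$ is convex on any open interval where it is upper semicontinuous.* On such an interval, $G$ is an everywhere finite derivative that is locally bounded above. It is therefore locally integrable, and $f^{(n-3)}$ is its indefinite integral. So (21) applies. The strict inequality $\mathcal M_h(x)>G(x)$ shows that $G$ plus an affine function has no local maximum. Together with upper semicontinuity, this implies convexity.

Now let $E$ be the set of points near which $G$ is not convex, and suppose $E\ne\emptyset$. By Baire's theorem, there are an open interval $J$ meeting $E$ and $h_0>0$ such that
$$\Delta f(x,h)\ge0\qquad(x\in E\cap J,\ 0<h<h_0).$$
By (22), $G=\inf_{0<h<h_0}\mathcal M_h$ on $E\cap J$. Hence the restriction of $G$ to $E\cap J$ is upper semicontinuous.

On each gap of $E$, the function $G$ is convex. Being a derivative, it has the Darboux property, so it is continuous from within the gap at each endpoint in $I$. On a gap with both endpoints in $J$, it is therefore at most the larger endpoint value.

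It follows that $G$ is upper semicontinuous on all of $J$. It is then convex on $J$, a contradiction. ∎

## References

1. J. M. Ash, *Generalizations of the Riemann derivative*, Trans. Amer. Math. Soc. 126 (1967), 181–199.
2. J. M. Ash, S. Catoiu and W. Chin, *The classification of generalized Riemann derivatives*, arXiv:1510.04774.
3. P. L. Butzer and W. Kozakiewicz, *On the Riemann derivatives for integrable functions*, Canad. J. Math. 6 (1954), 572–581.
4. H. Fejzić, *The Marcinkiewicz–Zygmund property for Riemann differences with geometric nodes*, arXiv:2507.11463.
5. H. Fejzić and C. Freiling, *The MZ-property for three-term differences*, arXiv:2611.01406.
6. P. D. Humke and M. Laczkovich, *Monotonicity theorems for generalized Riemann derivatives*, Rend. Circ. Mat. Palermo (2) 38 (1989).
7. P. D. Humke and M. Laczkovich, *Convexity theorems for generalized Riemann derivatives*, Real Anal. Exchange 15 (1989/90).
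8. S. Mitra and S. N. Mukhopadhyay, *Convexity conditions for generalized Riemann derivable functions*, Acta Math. Hungar. 83 (1999).
9. S. Saks, *On the generalized derivatives*, J. London Math. Soc. 7 (1932).
10. B. S. Thomson, *Symmetric Properties of Real Functions*, Marcel Dekker, 1994.
11. S. Verblunsky, *The generalized third derivative and its application to the theory of trigonometric series*, Proc. London Math. Soc. (2) 31 (1930); *The generalized fourth derivative*, J. London Math. Soc. 6 (1931).
12. A. Zygmund, *Trigonometric Series*, 2nd ed., Cambridge University Press, 1959.
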